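\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,aliascnt}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newaliascnt{lemma}{thm}\newtheorem{lemma}[lemma]{Lemma}\aliascntresetthe{lemma}
\newaliascnt{prop}{thm}\newtheorem{prop}[prop]{Proposition}\aliascntresetthe{prop}
\newaliascnt{cor}{thm}\newtheorem{cor}[cor]{Corollary}\aliascntresetthe{cor}
\theoremstyle{definition}
\newaliascnt{example}{thm}\newtheorem{example}[example]{Example}\aliascntresetthe{example}
\providecommand\thmautorefname{Theorem}
\providecommand\lemmaautorefname{Lemma}
\providecommand\propautorefname{Proposition}
\providecommand\corautorefname{Corollary}
\def\sectionautorefname{Section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\newcommand\BR{\mathbb R}
\newcommand\BZ{\mathbb Z}
\newcommand\bP{\mathbf P}
\newcommand\bm{\mathbf m}
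\newcommand\cO{\mathcal O}
\newcommand\cK{\mathcal K}

\title{On the $K$-class of a matroid in the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each matroid has a class in the $K$-theory of a Grassmannian, which for a realizable matroid is the class of a torus-orbit closure. Berget and Fink conjectured that its Schubert coefficients alternate in sign. Larson and Stapledon proved this for the coefficients of top dimension. We do not settle the full conjecture, but we prove it below the top dimension in a wide range. For every connected matroid, we prove it in codimension $d$ for all shapes containing a staircase whose size is an explicit multiple of $d$. It follows that, for almost all matroids, more than a third of all the coefficients have the conjectured sign. In codimension one we treat all shapes for almost all matroids and for all connected paving matroids, and we treat all connected matroids for a class of shapes that includes the rectangles. To do this, we first write each coefficient as an intersection number depending on a free parameter. Then we bound its negative terms by means of partitions of the ground set. Finally, we bound its positive terms by an inequality for nonintersecting lattice paths.
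\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Torus-orbit closures in Grassmannians are among the oldest geometric models of matroids. The class of the structure sheaf of such a closure depends only on the matroid of the orbit, and there is a formula for it that makes sense for every matroid \cite{Speyer,FS}. In this way a matroid $M$ of rank $r$ on $n$ elements has a class $y(M)$ in the Grothendieck ring of $\Gr(r,n)$. Both the Tutte polynomial and Speyer's $g$-polynomial can be read from this class \cite{FS}. Write
\[
    y(M)=\sum_\lambda c_\lambda(M)\,[\cO_{\Omega_\lambda}],
\]
where $\lambda$ runs over the shapes, or integer partitions, inside the $r\times(n-r)$ rectangle, and $\Omega_\lambda$ is the Schubert variety of dimension $|\lambda|$. If $M$ is connected, the top dimension in this sum is $n-1$, and we call $d(\lambda)\coloneqq n-1-|\lambda|$ the \emph{codimension} of $\lambda$.

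If $M$ is connected and realizable in characteristic zero, a theorem of Brion \cite{Brion}, which rests on Kawamata--Viehweg vanishing, gives
\begin{equation}\label{eq:sign}
    (-1)^{d(\lambda)}c_\lambda(M)\geq0.
\end{equation}
Berget and Fink conjectured that \eqref{eq:sign}, and indeed an equivariant refinement of it, holds without any realizability hypothesis \cite[Sec.~9]{BF}.

There has been much recent progress around this conjecture. Larson and Stapledon \cite{LS} proved the case $d(\lambda)=0$, using the Hodge theory for projective bundle rings developed by Larson and Partida \cite{LP}. Li \cite{Li} extended their theorem to flag matroids, and compared the two leading components of the Riemann--Roch class. The coefficients of the $g$-polynomial, which are particular linear combinations of the $c_\lambda(M)$, are now known to be nonnegative as well; see Berget and Fink \cite{BF2} and Eur, Fink and Larson \cite{EFL} for the coefficient of degree $r$, and Wang \cite{Wang} for all of them. However, the shapes of codimension zero form a vanishing proportion of the shapes of size at most $n-1$, and the $g$-polynomial has at most $r$ coefficients.

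In this paper we prove \eqref{eq:sign} for many shapes of positive codimension. We fall short of the full conjecture, and we do not treat its equivariant form.

To state the results, let $M$ be a connected matroid on a set $E$ with $n\geq2$ elements, and let $M^*$ be its dual. For a partition $\pi$ of $E$ into $|\pi|\geq2$ nonempty blocks, put
\[
    \delta_M(\pi)\coloneqq\sum_{S\in\pi}\rk(S)-r.
\]
This is a positive integer, because $M$ is connected. Taking maxima over all such $\pi$, define
\[
    \kappa(M)\coloneqq\max_\pi\Big\{\frac{|\pi|}{\delta_M(\pi)},\frac{|\pi|}{\delta_{M^*}(\pi)}\Big\}
    \quad\text{and}\quad
    \mu(M)\coloneqq\max_\pi\Big\{1,\frac{|\pi|-1}{\delta_M(\pi)}\Big\}.
\]
For a shape $\lambda$, put $m(\lambda)\coloneqq\min_{1\leq j\leq r}(j+\lambda_j+1)$. This measures the largest staircase contained in $\lambda$. Our main result, \autoref{thm:staircase}, is that \eqref{eq:sign} holds whenever
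\[
    \big(\kappa(M)+1\big)\,d(\lambda)\leq m(\lambda)+1.
\]
Almost all matroids have $\kappa(M)\leq2+o(1)$. For them we obtain \eqref{eq:sign} for a proportion at least $1-2^{-2/3}-o(1)$, about $37\%$, of all the shapes of size at most $n-1$; see \autoref{cor:almost-all}.

In codimension one we prove more, in \autoref{thm:codimension-one}. All the coefficients of codimension one have the conjectured sign if
\[
    \big(\mu(M)-2\big)\big(\mu(M^*)-2\big)\leq1,
\]
a condition satisfied by all connected paving matroids and by almost all matroids. No condition on the connected matroid $M$ is needed if $\lambda$ is a rectangle or a staircase, or has at most two rows or at most two columns; see \autoref{cor:codimension-one}.

The proofs go as follows. Berget, Eur, Spink and Tseng \cite{BEST} showed that the substitution $T=1+u$ turns Euler characteristics on the permutohedral variety into intersection numbers. We use the substitutions $T=(1+bu)/(1-au)$, with $a+b=1$, and obtain in \autoref{prop:coefficient} that
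\begin{equation}\label{eq:formula}
    (-1)^{d(\lambda)}c_\lambda(M)=\int\frac{\Gamma_\lambda^{a,b}(M)}{(1+a\beta)(1+b\alpha)}.
\end{equation}
Here $\alpha$ and $\beta$ are nef divisor classes. For $a,b\geq0$, the numerator is a nonnegative combination of Schur classes of $M$, so the theorem of Larson and Stapledon applies to it. The difficulty is in the denominator, whose expansion has both signs.

We compare numerator and denominator with the divisor class $L$ of the base polytope of $M$. By a theorem of Fujishige on submodular functions, the class $\kappa L-a\beta-b\alpha$ is effective as soon as $\kappa$ satisfies certain inequalities indexed by the partitions of $E$; this is \autoref{prop:effective}. It is here that connectedness enters. On the other side, \autoref{prop:growth} shows that each homogeneous component of the numerator dominates an explicit multiple of $L$ times the preceding one. The free parameter is essential. For $a=0$ or $b=0$ that multiple cannot exceed $1$ in general, whereas for $a=b=1/2$ it grows with $m(\lambda)$.

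The first case that our argument leaves open is the following:
\begin{quote}
    Is $c_\lambda(M)\leq0$ for every connected matroid $M$ and every $\lambda$ of codimension one?
\end{quote}
By \autoref{cor:codimension-one}, in a counterexample both $\mu(M)$ and $\mu(M^*)$ would exceed $2$, and $\lambda$ would have an addable box lying strictly inside the triangle spanned by its first row and its first column. It would also be interesting to remove the dependence on $d(\lambda)$ from \autoref{thm:staircase}.

In \autoref{sec:permutohedral} we review intersection theory on permutohedral varieties, and we relate effective divisors and Schur classes to partitions of the ground set. In \autoref{sec:paths} we prove the inequality for lattice paths. In \autoref{sec:K-class} we derive \eqref{eq:formula} and prove the theorems.

\section{Permutohedral varieties and base polytopes}\label{sec:permutohedral}

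Let $E\coloneqq\{1,\dots,n\}$, and let $X_E$ be the permutohedral variety, the smooth projective toric variety of dimension $n-1$ given by the braid fan. Its torus-fixed points are indexed by the permutations $\sigma$ of $E$. Put $S^\sigma_k\coloneqq\{\sigma(1),\dots,\sigma(k)\}$. For $p\in\BR^E$ and $S\subseteq E$, write $p(S)\coloneqq\sum_{i\in S}p_i$.

We use the description of classes on $X_E$ by localization; see \cite[Sec.~2]{BEST}. A tuple $f=(f_\sigma)$ of real polynomials or power series in $u_1,\dots,u_n$ is \emph{compatible} if, whenever $\sigma'$ is obtained from $\sigma$ by exchanging two consecutive entries $i$ and $j$, the entries $f_\sigma$ and $f_{\sigma'}$ agree for $u_i=u_j$. A compatible tuple defines a class in the real Chow ring $A^\bullet(X_E)$. The constant tuples $u_i$ define the zero class, and
\begin{equation}\label{eq:degree}
    \int f=\bigg(\sum_\sigma\frac{f_\sigma}{\prod_{k<n}(u_{\sigma(k)}-u_{\sigma(k+1)})}\bigg)\bigg|_{u=0},
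\end{equation}
where the sum has no poles. Likewise, a compatible tuple $g$ of integral Laurent polynomials in $T_1,\dots,T_n$ defines a class in $K(X_E)$, with Euler characteristic
\begin{equation}\label{eq:euler}
    \chi(g)=\bigg(\sum_\sigma\frac{g_\sigma}{\prod_{k<n}(1-T_{\sigma(k+1)}/T_{\sigma(k)})}\bigg)\bigg|_{T=1}.
\end{equation}

For each nonempty proper $S\subset E$, let $x_S$ be the class of the corresponding boundary divisor. Its entry at $\sigma$ is $u_{\sigma(k)}-u_{\sigma(k+1)}$ if $S=S_k^\sigma$, and zero if $S$ is not of this form. For a function $\rho:2^E\to\BR$ with $\rho(\varnothing)=0$, let $D_\rho$ be the class with entries
\[
    \sum_{k=1}^n\big(\rho(S^\sigma_k)-\rho(S^\sigma_{k-1})\big)u_{\sigma(k)}.
\]
Summation by parts shows that, for each $p\in\BR^E$ with $p(E)=\rho(E)$,
\begin{equation}\label{eq:divisor}
    D_\rho=\sum_{\varnothing\neq S\subsetneq E}\big(\rho(S)-p(S)\big)x_S.
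\end{equation}
If $\rho$ is integral and submodular, then $D_\rho$ is the nef divisor class of the base polytope
\[
    \bP_\rho\coloneqq\{p\in\BR^E\mid p(E)=\rho(E)\text{ and }p(S)\leq\rho(S)\text{ for every }S\subseteq E\},
\]
and the entries of $\cO(D_\rho)$ are obtained by replacing each linear form $\sum v_iu_i$ by $\prod T_i^{v_i}$.

Define $\alpha$ and $\beta$ by $\alpha_\sigma\coloneqq-u_{\sigma(n)}$ and $\beta_\sigma\coloneqq u_{\sigma(1)}$. Then $\alpha=D_\rho$ for the function equal to $-1$ on $E$ and to $0$ elsewhere, while $\beta=D_\rho$ for the function equal to $1$ on all nonempty sets. Both classes are nef, and their polytopes are simplices of dimension $n-1$. The canonical class of $X_E$ is $-\sum_Sx_S=-\alpha-\beta$.

\subsection{Euler characteristics as intersection numbers}

For $a=0$ and for $b=0$, the following formula is due to Berget, Eur, Spink and Tseng \cite[Sec.~10]{BEST}. Their computation works for all values of the parameter.

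\begin{prop}\label{prop:riemann-roch}
Let $a,b\in\BR$ with $a+b=1$. Let $g$ be a compatible tuple of Laurent polynomials, and let $g^{a,b}$ be obtained from it by substituting $T_i=(1+bu_i)/(1-au_i)$. Then
\[
    \chi(g)=\int\frac{g^{a,b}}{(1-a\beta)(1-b\alpha)}.
\]
\end{prop}

\begin{proof}
The tuple $g^{a,b}$ is compatible. Since $a+b=1$, the substitution gives
\[
    \frac1{1-T_j/T_i}=\frac{(1+bu_i)(1-au_j)}{u_i-u_j}.
\]
Hence the sum in \eqref{eq:euler} becomes
\[
    \prod_{i\in E}(1+bu_i)(1-au_i)\cdot
    \sum_\sigma\frac{g^{a,b}_\sigma}{(1-au_{\sigma(1)})(1+bu_{\sigma(n)})\prod_{k<n}(u_{\sigma(k)}-u_{\sigma(k+1)})}.
\]
Now set $u=0$ and use \eqref{eq:degree}.
\end{proof}

\subsection{Schur classes of matroids}

Let $M$ be a matroid of rank $r$ on $E$, and let $B(\sigma)$ be the basis that the greedy algorithm picks from the list $\sigma(1),\dots,\sigma(n)$. For a symmetric power series $F$ in $r$ variables, let $F(M)\in A^\bullet(X_E)$ be the class with entries $F(u_i\mid i\in B(\sigma))$. This is $F$ evaluated at the Chern roots of the dual tautological subbundle of \cite{BEST}.

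Let $s_\nu$ denote the Schur polynomial of a shape $\nu$ with at most $r$ rows. Put
\[
    L\coloneqq s_{(1)}(M)=D_{\rk}
    \quad\text{and}\quad
    z_\nu(M)\coloneqq\int s_\nu(M).
\]
The following proposition is the only place where we use Hodge theory. It is a direct consequence of \cite{LP,LS}; see also \cite{Li}.

\begin{prop}\label{prop:positivity}
For all $i,j\geq0$, every $\nu$ and every nonempty proper $S\subset E$,
\[
    \int\alpha^i\beta^js_\nu(M)\geq0
    \quad\text{and}\quad
    \int x_S\,\alpha^i\beta^js_\nu(M)\geq0.
\]
\end{prop}

\begin{proof}
The first inequality is clear if $r=0$, so assume $r\geq1$. Recall that a graded real algebra with a degree map has the \emph{K\"ahler package} for an open convex cone of elements of degree one if it satisfies Poincar\'e duality and the elements of the cone satisfy the hard Lefschetz theorem and the Hodge--Riemann relations. Given such an algebra $A$, with cone $\cK$, and classes $c_k\in A^k$, put
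\[
    A'\coloneqq A[\zeta]/(\zeta^r-c_1\zeta^{r-1}+\dots+(-1)^rc_r).
\]
Call these data \emph{nef} if $A'$ has the K\"ahler package for $\cK+\BR_{>0}\zeta$. We use three facts.
\begin{enumerate}
    \item For nef data, each Schur polynomial of top degree in the formal Chern roots of the $c_k$ has nonnegative degree \cite[Thm.~1.1, case $k=0$]{LS}.
    \item The ring $A^\bullet(X_E)$, with its ample cone and $c_k=s_{(1^k)}(M)$, gives nef data \cite[Thm.~1.4]{LP}.
    \item If $A$ has the K\"ahler package for $\cK$ and $0\neq h\in\overline\cK$, then $A/\operatorname{ann}(h)$, with degree map $x\mapsto\deg(hx)$, has it for the image of $\cK$. This is the descent lemma of \cite{CKS,KK}, in the form used in \cite{LS}.
\end{enumerate}
As $A'$ is free over $A$, the quotient $A'/\operatorname{ann}(h)$ is $(A/\operatorname{ann}(h))'$ for each $h\in\cK$. Thus, by (3), nef data remain nef modulo $\operatorname{ann}(h)$. Iterating, and applying (1) and (2), we get $\int h_1\cdots h_k\,s_\nu(M)\geq0$ for all ample classes $h_1,\dots,h_k$. The first inequality follows by passing to the limit.

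As for the second, the factor $x_S$ restricts the sum in \eqref{eq:degree} to the permutations that list $S$ first, and cancels one factor of the denominator. What is left is the degree map of $X_S\times X_{E-S}$. For such a permutation, $B(\sigma)$ is the union of the greedy bases of $M|S$ and $M/S$. Therefore
\[
    \int x_S\,\alpha^i\beta^js_\nu(M)
    =\sum_{\nu',\nu''}c^\nu_{\nu'\nu''}\int_{X_S}\beta^js_{\nu'}(M|S)\int_{X_{E-S}}\alpha^is_{\nu''}(M/S),
\]
where the $c^\nu_{\nu'\nu''}$ are the Littlewood--Richardson coefficients. Each term is nonnegative by the first inequality.
\end{proof}

\subsection{Divisors associated to partitions}

Assume from now on that $M$ is connected and $n\geq2$. All partitions $\pi$ of $E$ have at least two blocks. The formula for the rank function of $M^*$ gives
\begin{equation}\label{eq:dual}
    \delta_{M^*}(\pi)=\sum_{S\in\pi}\rk(E-S)-(|\pi|-1)r.
\end{equation}

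\begin{prop}\label{prop:effective}
Let $a,b,\kappa\geq0$ be real numbers such that, for each partition $\pi$ of $E$,
\[
    \kappa\,\delta_M(\pi)\geq a(|\pi|-1)+b
    \quad\text{and}\quad
    \kappa\,\delta_{M^*}(\pi)\geq a+b(|\pi|-1).
\]
Then $\kappa L-a\beta-b\alpha$ is a nonnegative combination of the $x_S$.
\end{prop}

\begin{proof}
The class is $D_\rho$, where $\rho(S)\coloneqq\kappa\rk(S)-a$ for nonempty proper $S$, and $\rho(E)\coloneqq\kappa r-a+b$. The function $\rho$ satisfies the submodular inequality for each pair of sets whose intersection is nonempty and whose union is not $E$. For such a function, Fujishige's theorem \cite{Fujishige} (see also \cite[Ch.~49]{Schrijver}) states that $\bP_\rho$ is nonempty if and only if
\[
    \sum_{S\in\pi}\rho(S)\geq\rho(E)
    \quad\text{and}\quad
    \sum_{S\in\pi}\rho(E-S)\geq(|\pi|-1)\rho(E)
\]
for each partition $\pi$. By \eqref{eq:dual}, these are our two hypotheses. Now apply \eqref{eq:divisor} to a point of $\bP_\rho$.
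\end{proof}

Conversely, a nonzero Schur class imposes inequalities on the partitions of $E$. The next statement is a counterpart, for arbitrary matroids, of the description of the multidegrees of matrix orbit closures by lattice points in dilates of the base polytope; cf.~\cite[Sec.~4]{BF}.

\begin{prop}\label{prop:support}
If $z_\nu(M)>0$ and $\nu$ has $\ell$ rows, then $\mu(M)\leq\ell$ and $\mu(M^*)\leq\nu_1$.
\end{prop}

\begin{proof}
Let $\rho$ be integral and submodular, with $\dim\bP_\rho=n-1$. By Serre duality and Ehrhart reciprocity, $\chi(\cO(D_\rho-\alpha-\beta))$ is the number of lattice points in the relative interior of $\bP_\rho$. Each of these points satisfies $p(S)\leq\rho(S)-1$ for all nonempty proper $S$.

Apply \autoref{prop:riemann-roch} with $(a,b)=(1,0)$. It gives
\[
    \chi\big(\cO(\ell L-\beta)\big)=\int F(M),\quad\text{where }F\coloneqq\prod_{i=1}^r(1-u_i)^{-\ell}.
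\]
By the Cauchy identity, $F$ is a nonnegative combination of Schur polynomials in which $s_\nu$ occurs. So the integral is positive by \autoref{prop:positivity}. Taking $D_\rho=\ell L+\alpha$, we obtain a point $p$ with $p(E)=\ell r-1$ and $p(S)\leq\ell\rk(S)-1$ for all nonempty proper $S$. Summing over the blocks of $\pi$ yields $|\pi|-1\leq\ell\,\delta_M(\pi)$. Thus $\mu(M)\leq\ell$.

Similarly, with $(a,b)=(0,1)$ and $k\coloneqq\nu_1$, we get $\chi(\cO(kL-\alpha))=\int F(M)$ for $F\coloneqq\prod(1+u_i)^k$. This is positive by the dual Cauchy identity. Taking $D_\rho=kL+\beta$, we obtain a point $p$ with $p(E)=kr+1$ and $p(S)\leq k\rk(S)$ for all proper $S$. Summing over the complements of the blocks of $\pi$ and using \eqref{eq:dual} yields $|\pi|-1\leq k\,\delta_{M^*}(\pi)$.
\end{proof}

\section{Determinants, lattice paths, and Schur positivity}\label{sec:paths}

In this section we fix $r\geq1$ and a shape $\lambda$ with at most $r$ rows. For symmetric polynomials $F$ and $G$ in $u_1,\dots,u_r$, write $F\succeq G$ if $F-G$ is a nonnegative combination of Schur polynomials.

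\subsection{A determinant with two sets of parameters}

Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ be indeterminates, and put $a_p=b_p=0$ for $p\leq0$. For integers $p,q$ with $q-p\geq1-r$, put
\[
    f_{p,q}(u)\coloneqq u^{r-1+q-p}\prod_{i\leq p}(1+a_iu)\prod_{k\leq q}(1-b_ku)^{-1}.
\]
From $1+a_pu=(1-b_qu)+(a_p+b_q)u$ we get
\begin{equation}\label{eq:recursion}
    f_{p,q}=f_{p-1,q-1}+(a_p+b_q)f_{p-1,q}.
\end{equation}
Define
\[
    \Gamma_\lambda\coloneqq\frac{\det\big(f_{j,\lambda_j+1}(u_i)\big)_{i,j=1}^r}{\prod_{i<j}(u_i-u_j)}=\sum_{\bm}\bm\,\gamma_\bm,
\]
where $\bm$ runs over the monomials in the $a_i$ and $b_k$. Each $\gamma_\bm$ is a symmetric polynomial, homogeneous of degree $|\lambda|+\deg\bm$. Only finitely many of the indeterminates occur, so we may put
\[
    \gamma^{(e)}\coloneqq\sum_{\deg\bm=e}\gamma_\bm.
\]
Thus $\gamma^{(0)}=s_\lambda$, and $\gamma^{(e)}=0$ for $e<0$. Let $\Gamma^{a,b}_\lambda$ be the specialization of $\Gamma_\lambda$ at $a_i=a$ and $b_k=b$ for all $i,k\geq1$.

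Up to signs and a common symmetric factor, the $\Gamma_\lambda$ are the refined canonical Grothendieck polynomials of Hwang, Jang, Kim, Song and Song \cite{HJKSS}, which refine those of Yeliussizov \cite{Yeliussizov}. Their Schur expansion by lattice paths is in \cite{HJKSS}, with weights of the kind introduced by Goulden and Greene \cite{GG}. We recall it in a form that allows us to perturb the weights.

\subsection{Lattice paths}

Consider the directed graph whose vertices are the pairs $(p,q)$ as above, with a \emph{diagonal step} from $(p,q)$ to $(p-1,q-1)$ and a \emph{vertical step} from $(p,q)$ to $(p-1,q)$. We call $p$ the row and $q$ the column of the vertex. The \emph{sources} are the vertices $(j,\lambda_j+1)$ for $1\leq j\leq r$.

Let $\nu$ be a shape with at most $r$ rows. A \emph{$\nu$-system} is a collection of $r$ vertex-disjoint paths, the $j$-th of which goes from $(j,\lambda_j+1)$ to $(-\nu_1,\nu_j-\nu_1-j+1)$. Given a function $w$ from the vertices to a commutative ring, the \emph{weight} of a path or of a system is the product of the $w(p,q)$ over the initial vertices of its vertical steps.

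\begin{lemma}\label{lem:paths}
For each vertex $(p,q)$, let $g_{p,q}$ be a power series divisible by $u^{r-1+q-p}$, and equal to this monomial if $p,q\leq0$. Assume that
\[
    g_{p,q}=g_{p-1,q-1}+w(p,q)\,g_{p-1,q}
\]
at each vertex. Then the coefficient of $s_\nu$ in $\det(g_{j,\lambda_j+1}(u_i))/\prod_{i<j}(u_i-u_j)$ is the sum of the weights of the $\nu$-systems.
\end{lemma}

\begin{proof}
The coefficient is the determinant of the matrix whose $(i,j)$ entry is the coefficient of $u^{\nu_i+r-i}$ in $g_{j,\lambda_j+1}$. Iterate the recursion until row $-\nu_1$ is reached. In that row, $g_{-\nu_1,q}=u^{r-1+q+\nu_1}$ for $q\leq0$, while $g_{-\nu_1,q}$ is divisible by $u^{\nu_1+r}$ for $q\geq1$. Hence the $(i,j)$ entry is the sum of the weights of the paths from the $j$-th source to $(-\nu_1,\nu_i-\nu_1-i+1)$.

By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, it remains to check that vertex-disjoint paths can only join the $j$-th source to the $j$-th endpoint. The path from the $(j+1)$-th source meets row $j$ in a column at most $\lambda_{j+1}+1\leq\lambda_j+1$. By disjointness, it is then strictly to the left of the $j$-th source. Since a step lowers the column by at most one, two disjoint paths cannot exchange their order afterwards.
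\end{proof}

By \eqref{eq:recursion}, the lemma applies to the $f_{p,q}$, with $w(p,q)=a_p+b_q$. In particular, $\gamma_\bm\succeq0$ for every $\bm$.

\subsection{Growth of the homogeneous components}

The next lemma realizes multiplication by $s_{(1)}$ as the insertion of one vertical step along a hook.

\begin{lemma}\label{lem:hook}
Let $i,k\geq1$ with $i+k=m(\lambda)+1$, and let $\bm$ be a monomial divisible by neither $a_i$ nor $b_k$. Then
\[
    \gamma_{a_i\bm}+\gamma_{b_k\bm}\succeq s_{(1)}\gamma_\bm.
\]
\end{lemma}

\begin{proof}
Set $a_i=b_k=0$. Call a vertex $(p,q)$ \emph{inner} if $p<i$ and $q<k$, and \emph{outer} otherwise. An inner vertex has $p+q\leq m(\lambda)-1$, so every source is outer. Consider the hook
\[
    H\coloneqq\{(p,k)\mid p\leq i\}\cup\{(i,q)\mid q<k\}.
\]
Adjoin an element $\varepsilon$ with $\varepsilon^2=0$. Put $w(p,q)\coloneqq a_p+b_q+\varepsilon$ on $H$, and $w(p,q)\coloneqq a_p+b_q$ elsewhere. Put $g_{p,q}\coloneqq(1+\varepsilon u)f_{p,q}$ at outer vertices, and $g_{p,q}\coloneqq f_{p,q}$ at inner ones.

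We claim that \autoref{lem:paths} applies. The vertices with $p,q\leq0$ are inner, so only the recursion needs checking. A vertex outside $H$ and its two successors are either all inner or all outer, so there the recursion follows from \eqref{eq:recursion}. On $H$ we compare the coefficients of $\varepsilon$. At $(p,k)$ with $p\leq i$, the diagonal successor is inner and the vertical one is outer. Since $b_k=0$, the required identity is
\[
    uf_{p,k}=(1+a_pu)f_{p-1,k},
\]
which holds by definition. At $(i,q)$ with $q<k$, both successors are inner. The required identity is $uf_{i,q}=f_{i-1,q}$, which holds because $a_i=0$. This proves the claim.

As all the sources are outer, the quotient in \autoref{lem:paths} is $(1+\varepsilon s_{(1)})\Gamma_\lambda$. Thus, at $a_i=b_k=0$, the coefficient of $s_\nu$ in $s_{(1)}\Gamma_\lambda$ is a sum over the $\nu$-systems with one marked vertical step starting on $H$, each counted with the product of the weights $a_p+b_q$ of its other vertical steps.

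On the other hand, again at $a_i=b_k=0$, the coefficient of $s_\nu$ in $\partial\Gamma_\lambda/\partial a_i$ is the same sum with the marked step starting anywhere in row $i$. The coefficient in $\partial\Gamma_\lambda/\partial b_k$ is the same sum with the marked step starting anywhere in column $k$. Since $H$ lies in the union of this row and this column, the lemma follows by comparing the coefficients of $\bm$.
\end{proof}

\begin{prop}\label{prop:growth}
For each $e\geq1$,
\[
    e\,\gamma^{(e)}\succeq\big(m(\lambda)-e+1\big)\,s_{(1)}\gamma^{(e-1)}.
\]
\end{prop}

\begin{proof}
There are $m(\lambda)$ pairs $\{a_i,b_k\}$ with $i,k\geq1$ and $i+k=m(\lambda)+1$, and they are pairwise disjoint. So a monomial $\bm$ of degree $e-1$ avoids at least $m(\lambda)-e+1$ of them. Add the inequalities of \autoref{lem:hook} over all such $\bm$ and all the pairs they avoid. A monomial of degree $e$ appears on the left at most once for each indeterminate dividing it, hence at most $e$ times. Since all the $\gamma_\bm$ and $s_{(1)}\gamma_\bm$ are $\succeq0$, the result follows.
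\end{proof}

\section{The \texorpdfstring{$K$}{K}-class of a matroid}\label{sec:K-class}

\subsection{Schubert coefficients as intersection numbers}

Let $M$ be a connected matroid of rank $r$ on $E$, with $n\geq2$, and let $y(M)$ be the class defined in \cite{FS}. We need only the following property of it; see \cite[Sec.~3]{FS} and \cite[Sec.~10]{BEST}. A symmetric Laurent polynomial $G$ in $r$ variables, evaluated at the dual of the universal subbundle, gives a class $[G]\in K(\Gr(r,n))$. Then
\begin{equation}\label{eq:y}
    \chi\big(y(M)\cdot[G]\big)=\chi(g),\quad\text{where }g_\sigma\coloneqq G(T_i\mid i\in B(\sigma)).
\end{equation}

\begin{prop}\label{prop:coefficient}
Let $a,b\in\BR$ with $a+b=1$. For each shape $\lambda$ in the $r\times(n-r)$ rectangle,
\[
    (-1)^{d(\lambda)}c_\lambda(M)=\int\frac{\Gamma_\lambda^{a,b}(M)}{(1+a\beta)(1+b\alpha)}.
\]
\end{prop}

\begin{proof}
Let $\Omega^\lambda$ be the opposite Schubert variety of codimension $|\lambda|$. The classes $[\cO_{\Omega^\lambda}(-1)]$ form the basis dual to the $[\cO_{\Omega_\lambda}]$ for the Euler pairing, and $[\cO_{\Omega^\lambda}]$ is represented by the Grothendieck polynomial of $\lambda$; see \cite[Sec.~8]{Buch}. By the determinantal formula for that polynomial \cite[Sec.~2]{IN}, we have $c_\lambda(M)=\chi(y(M)\cdot[G])$ for
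\[
    G\coloneqq\frac{\det\big(v_i^{\lambda_j+r-j}(1-v_i)^j\big)_{i,j=1}^r}{\prod_{i<j}(v_i-v_j)},
    \quad\text{where }v_i\coloneqq1-T_i^{-1}.
\]
The substitution of \autoref{prop:riemann-roch} gives
\[
    v_i=\frac{u_i}{1+bu_i},\quad
    1-v_i=\frac{1-au_i}{1+bu_i},\quad
    v_i-v_j=\frac{u_i-u_j}{(1+bu_i)(1+bu_j)}.
\]
So it takes $G$ to
\[
    \frac{\det\big(u_i^{\lambda_j+r-j}(1-au_i)^j(1+bu_i)^{-\lambda_j-1}\big)}{\prod_{i<j}(u_i-u_j)}=\Gamma_\lambda^{-a,-b}.
\]
By \eqref{eq:y} and \autoref{prop:riemann-roch},
\[
    c_\lambda(M)=\int\frac{\Gamma_\lambda^{-a,-b}(M)}{(1-a\beta)(1-b\alpha)}.
\]
As a polynomial in independent variables $a$ and $b$, the right-hand side is homogeneous of degree $d(\lambda)$. Changing the signs of both proves the formula.
\end{proof}

In particular, $c_\lambda(M)=0$ if $d(\lambda)<0$, and $c_\lambda(M)=z_\lambda(M)$ if $d(\lambda)=0$.

The box in row $i\leq r$ and column $j=\lambda_i+1$ is \emph{addable} if adding it to $\lambda$ gives a shape, which we denote by $\lambda+(i,j)$. Expanding each column of the determinant to first order shows that the component of $\Gamma_\lambda^{a,b}$ of degree $|\lambda|+1$ is $\sum(ai+bj)s_{\lambda+(i,j)}$, summed over the addable boxes. Hence, for $d(\lambda)=1$,
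\begin{equation}\label{eq:first-order}
    -c_\lambda(M)=\sum_{(i,j)\text{ addable}}(ai+bj)\,z_{\lambda+(i,j)}(M)-\int(a\beta+b\alpha)\,s_\lambda(M).
\end{equation}

\begin{example}
Let $M$ be the uniform matroid of rank $2$ on $4$ elements, and let $\lambda=(2)$. The addable boxes are $(1,3)$ and $(2,1)$, with $z_{(3)}(M)=0$ and $z_{(2,1)}(M)=2$. Also, $\int\alpha\, s_\lambda(M)=1$ and $\int\beta\, s_\lambda(M)=3$. Then \eqref{eq:first-order} reads
\[
    -c_\lambda(M)=2(2a+b)-(3a+b)=1,
\]
independently of the parameter. This agrees with the fact that the orbit closure is a quadric section of $\Gr(2,4)$, whose class is
\[
    2[\cO_{\Omega_{(2,1)}}]-[\cO_{\Omega_{(2)}}]-[\cO_{\Omega_{(1,1)}}]+[\cO_{\Omega_{(1)}}].
\]
\end{example}

\subsection{Signs of the coefficients}

\begin{thm}\label{thm:staircase}
Let $M$ be a connected matroid of rank $r$ on $n\geq2$ elements, and let $\lambda$ be a shape in the $r\times(n-r)$ rectangle. If
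\[
    \big(\kappa(M)+1\big)\,d(\lambda)\leq m(\lambda)+1,
\]
then $(-1)^{d(\lambda)}c_\lambda(M)\geq0$.
\end{thm}

\begin{proof}
Put $d\coloneqq d(\lambda)$ and $\kappa\coloneqq\kappa(M)$. We may assume $d\geq0$. To lighten the notation, write $\gamma^{(e)}$ for the class $\gamma^{(e)}(M)$ as well. By \autoref{prop:coefficient} with $a=b=1/2$, and by homogeneity,
\[
    (-2)^dc_\lambda(M)=\int\frac{\sum_e\gamma^{(e)}}{(1+\alpha)(1+\beta)}.
\]
Now,
\[
    \frac1{(1+\alpha)(1+\beta)}=(1-\alpha-\beta+\alpha\beta)\sum_{i,j\geq0}\alpha^{2i}\beta^{2j}.
\]
Thus $(-2)^dc_\lambda(M)$ is the sum, over all $i,j,e\geq0$ with $2i+2j+e=d$, of
\begin{equation}\label{eq:three-terms}
    \int\alpha^{2i}\beta^{2j}\Big(\big(\gamma^{(e)}-\kappa L\gamma^{(e-1)}\big)+(\kappa L-\alpha-\beta)\gamma^{(e-1)}+\alpha\beta\,\gamma^{(e-2)}\Big).
\end{equation}

We show that each of the three terms in \eqref{eq:three-terms} contributes a nonnegative number. For $1\leq e\leq d$, the hypothesis gives $m(\lambda)-e+1\geq\kappa e$. So \autoref{prop:growth} yields $\gamma^{(e)}\succeq\kappa s_{(1)}\gamma^{(e-1)}$, which is also true for $e=0$. The first term is then nonnegative by the first inequality in \autoref{prop:positivity}, and so is the third, because $\gamma^{(e-2)}\succeq0$.

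By the definition of $\kappa(M)$, \autoref{prop:effective} applies with $a=b=1$. Hence $\kappa L-\alpha-\beta$ is a nonnegative combination of the $x_S$. Since $\gamma^{(e-1)}\succeq0$, the second term is nonnegative by the second inequality in \autoref{prop:positivity}. This finishes the proof.
\end{proof}

In codimension one it is better to adapt the parameter to the matroid. Call an addable box $(i,j)$ \emph{internal} if $i,j\geq2$.

\begin{thm}\label{thm:codimension-one}
Let $M$ be a connected matroid, and put $\mu\coloneqq\mu(M)$ and $\mu^*\coloneqq\mu(M^*)$. Let $d(\lambda)=1$. Assume that each internal addable box $(i,j)$ with $z_{\lambda+(i,j)}(M)>0$ satisfies
\begin{equation}\label{eq:box}
    (i-1)(\mu^*-1)+(j-1)(\mu-1)\geq(\mu-1)(\mu^*-1).
\end{equation}
Then $c_\lambda(M)\leq0$.
\end{thm}

\begin{proof}
If $\mu=\mu^*=1$, put $a=b=1/2$. Otherwise, put
\[
    a\coloneqq\frac{\mu^*-1}{\mu+\mu^*-2}
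    \quad\text{and}\quad
    b\coloneqq\frac{\mu-1}{\mu+\mu^*-2}.
\]
In either case $a,b\geq0$ and $a+b=1$, and the numbers $a\mu+b$ and $a+b\mu^*$ have a common value $\kappa$. Since $\delta_M(\pi)$ and $\delta_{M^*}(\pi)$ are at least $1$, the hypotheses of \autoref{prop:effective} hold. So \autoref{prop:positivity} and Pieri's rule give
\[
    \int(a\beta+b\alpha)\,s_\lambda(M)\leq\kappa\int L\,s_\lambda(M)=\kappa\sum_{(i,j)\text{ addable}}z_{\lambda+(i,j)}(M).
\]
Then, by \eqref{eq:first-order},
\[
    -c_\lambda(M)\geq\sum_{(i,j)\text{ addable}}(ai+bj-\kappa)\,z_{\lambda+(i,j)}(M).
\]

It is now enough to show that $ai+bj\geq\kappa$ whenever $z_{\lambda+(i,j)}(M)>0$. This is clear if $\mu=\mu^*=1$, so assume otherwise. For an internal box, the inequality is \eqref{eq:box}. If $j=1$, then $\lambda+(i,j)$ has $i$ rows, so $i\geq\mu$ by \autoref{prop:support}, and $ai+b\geq\kappa$. If $i=1$, then $j\geq\mu^*$ by the same proposition, and $a+bj\geq\kappa$.
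\end{proof}

Recall that a matroid of rank $r$ is \emph{paving} if all its subsets with fewer than $r$ elements are independent.

\begin{cor}\label{cor:codimension-one}
Let $M$ be a connected matroid, and let $\lambda$ be a shape with $\ell$ rows and $d(\lambda)=1$. Then $c_\lambda(M)\leq0$ in each of the following cases:
\begin{enumerate}
    \item Each internal addable box $(i,j)$ of $\lambda$ satisfies $\frac{i-1}{\ell-1}+\frac{j-1}{\lambda_1-1}\geq1$. This holds for rectangles, for staircases, and for shapes with at most two rows or at most two columns.
    \item $(\mu(M)-2)(\mu(M^*)-2)\leq1$.
    \item $M$ or $M^*$ is paving.
\end{enumerate}
\end{cor}

\begin{proof}
Adding an internal box changes neither $\ell$ nor $\lambda_1$. So, if $z_{\lambda+(i,j)}(M)>0$ for such a box, \autoref{prop:support} gives $\mu\leq\ell$ and $\mu^*\leq\lambda_1$. Hence (1) implies \eqref{eq:box}. Condition (2) is \eqref{eq:box} for $i=j=2$, and thus implies it for every internal box.

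Since $\mu,\mu^*\geq1$, condition (2) holds if one of them is at most $2$. We show that this is so under (3), and by symmetry we may assume that $M$ is paving. Observe that $\mu(M)\leq2$ if and only if
\begin{equation}\label{eq:two}
    \sum_{S\in\pi}\big(2\rk(S)-1\big)\geq2r-1
\end{equation}
for each $\pi$. This is automatic if some block spans. It also holds for every connected matroid of rank at most $2$, since in rank $2$ a partition with no spanning block has at least three blocks. So we may assume that $r$ and $q\coloneqq n-r$ are at least $3$, and consider only partitions with no spanning block.

Suppose $n\geq2r-1$. If two blocks have rank $r-1$, they contribute $4r-6\geq2r-1$ to \eqref{eq:two}. Each block $S$ of smaller rank is independent, and contributes at least $|S|$. If exactly one block has rank $r-1$, then at least two elements lie outside it, as $M$ has no coloops, and the sum is at least $(2r-3)+2$. If no block has rank $r-1$, the sum is at least $n$. Thus $\mu(M)\leq2$.

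Suppose $n\leq2r-2$, so that $n\geq2q+2$. We check \eqref{eq:two} for $M^*$. If $S$ does not span $M^*$, then $E-S$ is dependent in $M$, so it has rank at least $r-1$, whence $\rk_{M^*}(S)\geq|S|-1$. Therefore each block contributes at least $|S|$, unless it is a parallel pair of $M^*$, in which case it contributes $|S|-1$. There is at most one such block, because the union of two would have four elements and rank at most $2<q$. So the sum is at least $n-1\geq2q-1$, and $\mu(M^*)\leq2$.
\end{proof}

\subsection{Almost all matroids}

A property holds for \emph{almost all matroids} if the proportion of the matroids on $\{1,\dots,n\}$ that have it tends to $1$. Pendavingh and van der Pol proved that almost all matroids have rank $r=n/2+O(\sqrt n)$ \cite{PP1} and have $(1-o(1))\binom nr$ bases \cite{PP2}.

\begin{lemma}\label{lem:typical}
For each $\varepsilon>0$, almost all matroids are connected and satisfy $\kappa(M)\leq2+\varepsilon$.
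\end{lemma}

\begin{proof}
Put $\eta(S)\coloneqq\rk(S)-r|S|/n$, and let $\eta$ be the minimum of $\eta(S)$ over the nonempty proper subsets. For each partition $\pi$,
\[
    \delta_M(\pi)=\sum_{S\in\pi}\eta(S)\geq|\pi|\,\eta
    \quad\text{and}\quad
    \delta_{M^*}(\pi)=\sum_{S\in\pi}\eta(E-S)\geq|\pi|\,\eta.
\]
So, if $\eta>0$, then $M$ is connected and $\kappa(M)\leq1/\eta$. By the results just quoted, it is enough to show that $\liminf\eta(S)\geq1/2$ along every sequence of pairs $(M,S)$ in which $n\to\infty$, $r/n\to1/2$, and a uniformly random $r$-subset $B$ is a basis with probability tending to $1$.

Passing to a subsequence, there are three cases. If $|S|$ is constant, then $S\subseteq B$ with probability tending to $2^{-|S|}$. So $S$ is eventually independent, and $\eta(S)\geq1-r/n$. If $|E-S|$ is constant, then $B\subseteq S$ with probability tending to $2^{-|E-S|}$. So $S$ eventually spans, and $\eta(S)\geq r/n$. If both sizes tend to infinity, the central limit theorem for the hypergeometric distribution shows that $|B\cap S|\geq r|S|/n+1$ with probability tending to $1/2$. So eventually $\eta(S)\geq1$.
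\end{proof}

\begin{cor}\label{cor:almost-all}
Let $\theta<1-2^{-2/3}$. For almost all matroids $M$, Inequality~\eqref{eq:sign} holds for every shape of codimension one, and for a proportion at least $\theta$ of all the shapes of size at most $n-1$ in the $r\times(n-r)$ rectangle.
\end{cor}

\begin{proof}
If $\kappa(M)\leq3$, then $\mu(M)$ and $\mu(M^*)$ lie between $1$ and $3$. So the first statement follows from \autoref{lem:typical} and \autoref{cor:codimension-one}(2).

As for the second, put $N\coloneqq\sqrt{6n}/\pi$, and let $\lambda$ be uniformly random among all the shapes of size at most $n-1$. By the Hardy--Ramanujan formula for the number of shapes of a given size \cite{HR}, the probability that $d(\lambda)\leq xN$ tends to $1-e^{-x}$ for each $x>0$. By the same formula, the probability that $\lambda$ has more than $n/3$ rows or columns tends to $0$, so we may ignore the rectangle.

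By the limit shape theorem \cite{Vershik}, the boundary of the diagram of $\lambda$, scaled by $1/N$, converges in probability to the curve $e^{-v}+e^{-w}=1$, uniformly for $v$ in compact subsets of $(0,\infty)$. On this curve the minimum of $v+w$ is $2\log2$, and $w\to\infty$ as $v\to0$. As the parts of $\lambda$ are nonincreasing, it follows that, for each $\varepsilon>0$, we have $m(\lambda)\geq(2\log2-\varepsilon)N$ with probability tending to $1$.

Choose $x<\frac23\log2$ with $1-e^{-x}>\theta$, and then $\varepsilon>0$ with $(3+\varepsilon)x\leq2\log2-\varepsilon$. By \autoref{lem:typical}, almost all matroids have $\kappa(M)\leq2+\varepsilon$. For them, \autoref{thm:staircase} applies to each $\lambda$ with $d(\lambda)\leq xN$ and $m(\lambda)\geq(2\log2-\varepsilon)N$. The proportion of these shapes tends to $1-e^{-x}$, finishing the proof.
\end{proof}

\end{document}
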